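# One Swap Is Enough: A Short Proof of Completion for the $c_2$-invariant

Claude

*Autonomous unpublished manuscript*

## Abstract

The $c_2$-invariant of a 4-regular graph with one vertex removed does not depend on the choice of that vertex. Hu proved this for $p=2$ with a series of involutions, and Panzer and Yeats proved it for all primes with the Martin recursion. We give a short proof of Hu's theorem that starts from the definition of the invariant. Its combinatorial content is one swap of an edge between a tree and a forest, together with the fact that a walk which ends on the side of a cut where it began crosses the cut equally often in both directions. In an independent final argument, we show that linear algebra gives the same symmetry at every prime power.

## 1. Introduction

### 1.1 The story so far

The Feynman period of a graph $H$ is an integral built from its **Kirchhoff polynomial**
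$$\Psi_H=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}\alpha_e .$$
Schnetz proposed studying the period through the zeros of this polynomial over finite fields. For a prime power $q$, write $[f_1,\dots,f_k]_q$ for the number of common zeros of $f_1,\dots,f_k$ over $\mathbb F_q$. If $H$ is connected and has at least three vertices, then $q^2$ divides $[\Psi_H]_q$ (Theorem 2.9 of [Sc], Proposition-Definition 18 of [BS]). The **$c_2$-invariant** is
$$c_2^{(q)}(H)\equiv [\Psi_H]_q/q^2 \pmod q .$$
For disconnected $H$ we use the same formula, with $\Psi_H=0$.

Throughout, $G$ is a connected 4-regular graph with at least four vertices. It may have multiple edges but no self-loops, as is implicit in [Hu]. The period of $G-v$ is independent of $v$, and the **completion conjecture** of Brown and Schnetz [BS] says that the same holds for $c_2$. The case $q=2$ is the main theorem of the $c_2$ part of Hu's thesis. (The other part, on Le diagrams, is independent and is not treated here.)

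**Theorem 1.1** (Hu [Hu], Hu and Yeats [HY]). *For any vertices $v$ and $w$ of $G$,*
$$c_2^{(2)}(G-v)=c_2^{(2)}(G-w).$$

Yeats [Ye] turned this into a question about partitions of edges into a tree and a forest, and settled it when $G$ has an odd number of vertices. Hu removed the parity condition. Her proof has three cases, according to the number of common neighbours of $v$ and $w$, and swaps edges around carefully chosen control vertices.

The simplest earlier proof that we know is due to Panzer and Yeats [PY]. It covers all primes, with a separate argument for $p=2$. They show that the relevant counts satisfy Martin's recursion, in which a vertex is removed and its edges are paired up in all possible ways. Induction then identifies these counts with an invariant of $G$ derived from the Martin polynomial.

The proof below stays inside the single graph $G-\{v,w\}$. It needs no recursion on graphs, no Martin polynomial, no control vertices, and no cases for the common neighbours. Apart from the divisibility in the definition of $c_2$, it uses only the matrix-tree theorem and Jacobi's determinant identity.

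The same set-up also leads to the full conjecture.

**Theorem 1.2.** *For any vertices $v$ and $w$ of $G$ and any prime power $q$,*
$$c_2^{(q)}(G-v)=c_2^{(q)}(G-w).$$

For prime $q$ this is Corollary 1.9 of [PY]. Higher prime powers are left open there, and work in progress with Brown on that case is announced. We know of no published proof.

### 1.2 Overview and organization

Section 2 turns $c_2^{(2)}$ into a count. This reduction is essentially that of [BS] and [Ye], and we include its proof. Section 3 contains the swap and finishes the proof of Theorem 1.1. Section 4 proves Theorem 1.2 and is not needed for Theorem 1.1. We conclude in Section 5.

## 2. On the $c_2$-invariant

### 2.1 Set-up

Since $G$ is connected, it suffices to treat adjacent $v$ and $w$. We first remove two degenerate situations, for every $q$.

If $G$ has four vertices, regularity forces complementary pairs of vertices to be joined by equally many edges. Then $G$ is vertex-transitive and there is nothing to prove. So let $G$ have at least five vertices.

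Suppose $v$ and $w$ are joined by more than one edge, and put $H=G-v$. If $H$ is disconnected, its $c_2$ is zero. Otherwise $w$ has degree 1 or 2 in $H$. Let $e$ be an edge at $w$. In the first case $\Psi_H=\Psi_{H/e}$. In the second, $\Psi_H$ arises from $\Psi_{H/e}$ by substituting $\alpha_e+\alpha_f$ for $\alpha_f$, where $f$ is the other edge at $w$. Either way, $[\Psi_H]_q=q[\Psi_{H/e}]_q$ is divisible by $q^3$. So $c_2^{(q)}(G-v)=0$, and likewise $c_2^{(q)}(G-w)=0$.

From now on, exactly one edge joins $v$ and $w$. Let $R=G-\{v,w\}$. It has $n\ge3$ vertices and $m=2n-3$ edges. Let
$$A=(a_1,a_2,a_3)\qquad\text{and}\qquad B=(b_1,b_2,b_3)$$
list the ends in $R$ of the remaining edges at $w$ and at $v$, respectively. The six entries need not be distinct.

### 2.2 Graph polynomials

A **$k$-forest** is a spanning forest with $k$ trees. To a family of spanning forests $F$ of $R$ we attach the polynomial $\sum_F\prod_{e\notin F}\alpha_e$. We need the following ones:

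- $\Psi$, for the spanning trees;
- $\Phi_i$, for the 2-forests with $a_i$ in one tree and the other two entries of $A$ in the other;
- $\Theta$, for the 3-forests with $a_1,a_2,a_3$ in different trees.

A star, as in $\Psi^*$, denotes the complementary polynomial $\sum_F\prod_{e\in F}t_e$.

Let $L(t)$ be the Laplacian of $R$ with edge weights $t_e$, and let $L'$ be $L(t)$ without the row and column $a_1$. Let $D$ be the adjugate of $L'$, padded with a zero row and column at $a_1$. The all-minors matrix-tree theorem [Ch] gives
$$\det L'=\Psi^*,\qquad D_{a_2a_3}=\Phi_1^*,\qquad D_{a_2a_2}=\Phi_1^*+\Phi_2^*,\qquad D_{a_3a_3}=\Phi_1^*+\Phi_3^*. \tag{2.1}$$
If the $a_i$ are distinct, it also says that $\Theta^*$ is the minor of $L'$ without the rows and columns $a_2,a_3$. Jacobi's identity then reads $\Psi^*\Theta^*=D_{a_2a_2}D_{a_3a_3}-D_{a_2a_3}^2$. Putting $t_e=1/\alpha_e$, we obtain the classical relation
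$$\Psi\Theta=(\Phi_1+\Phi_2)(\Phi_1+\Phi_3)-\Phi_1^2=s(\Phi_1,\Phi_2,\Phi_3), \tag{2.2}$$
where $s(x_1,x_2,x_3)=x_1x_2+x_1x_3+x_2x_3$. If the $a_i$ are not distinct, both sides are zero.

**Lemma 2.1** (Brown and Schnetz [BS]). *For every prime power $q$,*
$$c_2^{(q)}(G-v)\equiv-[\Psi,\Phi_1,\Phi_2,\Phi_3]_q\pmod q .$$

*Proof.* Let $\beta_i$ be the variable of the edge $wa_i$. Sorting the spanning trees of $G-v$ by their edges at $w$ gives
$$\Psi_{G-v}=\Psi\,s(\beta)+\beta_1(\Phi_2+\Phi_3)+\beta_2(\Phi_1+\Phi_3)+\beta_3(\Phi_1+\Phi_2)+\Theta .$$
Fix $\alpha\in\mathbb F_q^m$ and count the zeros $\beta\in\mathbb F_q^3$.

If $\Psi\ne0$, then (2.2) gives $\Psi\cdot\Psi_{G-v}=s(\Psi\beta_1+\Phi_1,\Psi\beta_2+\Phi_2,\Psi\beta_3+\Phi_3)$. The form $s$ has $q^2$ zeros, namely $q^2-q$ with $x_2+x_3\neq0$ and $q$ with $x_2=x_3=0$.

If $\Psi=0$, then $\Psi_{G-v}$ is affine in $\beta$, and (2.2) shows that its linear part vanishes exactly when all $\Phi_i$ do. In that case it has $0$ or $q^3$ zeros, and otherwise it has $q^2$.

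Hence $[\Psi_{G-v}]_q\equiv q^2\left(q^m-[\Psi,\Phi_1,\Phi_2,\Phi_3]_q\right)\pmod{q^3}$. ∎

### 2.3 Becoming a counting problem

**Definition 2.2.** Let $\mathcal R$ be the set of partitions $(T,F)$ of the edges of $R$ into a spanning tree $T$ and a 2-forest $F$. We say that $F$ **splits** $A$ if both of its trees meet $A$. Let $r_A$ be the number of $(T,F)\in\mathcal R$ in which $F$ splits $A$, and define $r_B$ in the same way.

**Proposition 2.3.** *We have $c_2^{(2)}(G-v)\equiv r_A$ and $c_2^{(2)}(G-w)\equiv r_B \pmod 2$.*

*Proof.* Put $\Phi=\Phi_1+\Phi_2+\Phi_3$, the polynomial of the 2-forests that split $A$. At a point of $\mathbb F_2^m$ where $\Psi=0$, equation (2.2) allows at most one $\Phi_i$ to equal 1. So Lemma 2.1 becomes
$$c_2^{(2)}(G-v)\equiv\sum_{\alpha\in\mathbb F_2^m}(1+\Psi)(1+\Phi)\pmod 2 .$$
A monomial sums to 1 over $\mathbb F_2^m$ if it contains every variable, and to 0 otherwise. The degrees $n-2$ of $\Psi$ and $n-1$ of $\Phi$ are less than $m$, so only $\Psi\Phi$ contributes. Its term indexed by $T$ and $F$ contains every variable exactly when $T\cap F=\emptyset$. As $|T|+|F|=m$, this means that $(T,F)\in\mathcal R$. The second congruence follows by symmetry. ∎

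For example, if $G=K_5$ then $R$ is a triangle and $r_A=3$, in agreement with the known value $c_2(K_4)=-1$.

## 3. Completing the $c_2$ completion conjecture for $p=2$

### 3.1 Swapping one edge

For a set $X$ of vertices of $R$, let $\mu(X)$ be the number of the six entries of $A$ and $B$ that lie in $X$. Since $G$ is 4-regular, a single vertex has $\mu(x)=4-\deg_R x$. For a forest $F$, let $F_u$ be the vertex set of its tree containing $u$.

**Lemma 3.1.** *For any vertices $u$ and $u'$ of $R$,*
$$\sum_{\substack{(T,F)\in\mathcal R\\ F\text{ separates }u\text{ from }u'}}\bigl(\mu(F_u)-\mu(F_{u'})\bigr)=0 .$$

*Proof.* Fix a pair $(T,F)$ in the sum, and let $\sigma$ be $+1$ on $F_u$ and $-1$ on $F_{u'}$. Write
$$\mu(x)=(2-\deg_Tx)+(2-\deg_Fx).$$
The numbers $2-\deg_F x$ add up to 2 over each tree of $F$. Their contributions therefore cancel, leaving
$$\mu(F_u)-\mu(F_{u'})=\sum_x\sigma(x)(2-\deg_Tx).$$
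Let $P$ be the path from $u$ to $u'$ in $T$, and direct the other edges of $T$ away from $P$. Build $T$ from $P$ by attaching one leaf at a time. For $P$ alone, the last sum is $\sigma(u)+\sigma(u')=0$. Attaching a leaf $y$ to $x$ changes it by $\sigma(y)-\sigma(x)$. Thus
$$\mu(F_u)-\mu(F_{u'})=\sum_{(x\to y)\in T\setminus P}\bigl(\sigma(y)-\sigma(x)\bigr).$$

An edge has nonzero weight $\sigma(y)-\sigma(x)$ only if it joins the two trees of $F$. So consider all triples $(T,F,e)$ in which $(T,F)\in\mathcal R$ and $e\in T$ joins the two trees of $F$. The **swap**
$$(T,F,e)\longmapsto(T',F',e)=(F+e,\;T-e,\;e)$$
is an involution on these triples. The sum in the lemma is the total weight of the triples in which

1. $F$ separates $u$ from $u'$, and $e$ is not on the path from $u$ to $u'$ in $T$.

The swap matches these bijectively with the triples in which

2. $e$ is on the path from $u$ to $u'$ in $T'$, and $F'$ does not separate $u$ from $u'$.

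Call the tree of $F'$ that contains $u$ and $u'$ the *home tree*. If $e$ was directed $x\to y$, then $x$ lies in the home tree and $y$ does not. Now walk from $u$ to $u'$ in $T'$. The walk crosses $e$ from $F_u$ to $F_{u'}$, that is, from $\sigma=+1$ to $\sigma=-1$. Hence the weight $\sigma(y)-\sigma(x)$ is $-2$ if the walk leaves the home tree along $e$, and $+2$ if it returns along $e$.

For fixed $(T',F')$, the walk begins and ends in the home tree. It returns as often as it leaves, so the weights cancel. ∎

### 3.2 Completing the $p=2$ case

**Theorem 3.2.** *The integers $r_A$ and $r_B$ are equal.*

*Proof.* Add up Lemma 3.1 for $(u,u')=(a_1,b_1),(a_2,b_2),(a_3,b_3)$. Take $(T,F)\in\mathcal R$, and let $X$ and $X'$ be the vertex sets of the two trees of $F$. Suppose $X$ contains $k$ entries of $A$ and $l$ entries of $B$. The contribution of $(T,F)$ is
$$\sum_{i=1}^3\bigl(\mathbf 1_X(a_i)-\mathbf 1_X(b_i)\bigr)\bigl(\mu(X)-\mu(X')\bigr)=(k-l)(2k+2l-6)=2l(3-l)-2k(3-k).$$
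Now $k(3-k)$ is 2 if $F$ splits $A$ and 0 otherwise, and the same holds for $l$ and $B$. Summing over $\mathcal R$ gives $0=4r_B-4r_A$. ∎

*Proof of Theorem 1.1.* After the reductions of Section 2.1, combine Proposition 2.3 with Theorem 3.2. ∎

Two connections with earlier work should be noted. First, $2r_A$ counts the unordered partitions of $G-v$ into two spanning trees. So the statement of Theorem 3.2 follows from [PY], and what is new is its direct proof.

Second, Lemma 3.1 is a combinatorial counterpart of a known fact about the effective resistance $\rho$. For a random spanning tree $T$, the sum $\sum_x(2-\mathbb E\deg_Tx)\,\rho(x,u)$ does not depend on $u$; see [Ba], [DL] and [RSW]. We found the lemma by taking a coefficient in the weighted form of this identity.

## 4. Beyond $p=2$

We keep the notation of Section 2 and now prove Theorem 1.2. All congruences in this section are modulo $q$. We use one further result.

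**Theorem 4.1** (Ax [Ax]). *If a polynomial over $\mathbb F_q$ in $k\geq1$ variables has degree less than $k$, then its number of zeros, and hence its number of non-zeros, is divisible by $q$.*

The plan is to express $c_2$ as a count of matrices and then to make that count symmetric in $A$ and $B$. These matrices are the stress matrices of rigidity theory [Co], and the rescaling in Section 4.3 is the classical projective invariance of stresses. Moving one vertex at a time, as in Section 4.2, is in the spirit of [LSS]. No results from these papers are needed.

### 4.1 Set-up

**Lemma 4.2.** $[\Psi,\Phi_1,\Phi_2,\Phi_3]_q\equiv[\Psi^*,\Phi_1^*,\Phi_2^*,\Phi_3^*]_q$.

*Proof.* Where $\Psi=0$, equation (2.2) says that $(\Phi_1+\Phi_2)(\Phi_1+\Phi_3)=\Phi_1^2$. Inclusion-exclusion gives
$$[\Psi,\Phi_1,\Phi_2,\Phi_3]_q=[\Psi,\Phi_1+\Phi_2]_q+[\Psi,\Phi_1+\Phi_3]_q-[\Psi,\Phi_1]_q .$$
Write $\nu(f)$ for the number of non-zeros of $f$. For each of the three polynomials $g$ paired with $\Psi$ here, Theorem 4.1 gives
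$$[\Psi,g]_q=q^m-\nu(\Psi)-\nu(g)+\nu(\Psi g)\equiv\nu(\Psi g).$$
All of this also holds with stars. So it suffices to show that $\nu(\Psi g)\equiv\nu(\Psi^*g^*)$.

Both products are homogeneous of degree $m$. They come from a single form on $(\mathbb P^1)^m$, quadratic in each pair $(\alpha_e:t_e)$, by setting all $t_e=1$ or all $\alpha_e=1$. The points with $t_e=0$ exactly for $e\in S$ form an affine space of dimension $m-|S|$. There the form restricts to the coefficient of $\prod_{e\in S}\alpha_e^2$ in $\Psi g$, which is zero or has degree $m-2|S|$. By Theorem 4.1, each $S\ne\emptyset$ contributes a multiple of $q$ non-zeros. So the number of non-zeros on $(\mathbb P^1)^m$ is congruent to $\nu(\Psi g)$, and by symmetry to $\nu(\Psi^*g^*)$. ∎

**Definition 4.3.** A square matrix $\Omega$ over $\mathbb F_q$, indexed by the vertices of $R$, is **pinned by $A$** if the map
$$\ker\Omega\to\mathbb F_q^3,\qquad y\mapsto\bigl(y(a_1),y(a_2),y(a_3)\bigr)$$
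is a bijection. Let $N_A$ be the number of $t\in\mathbb F_q^m$ for which $L(t)$ is pinned by $A$. Define $N_B$ in the same way.

**Proposition 4.4.** *We have $c_2^{(q)}(G-v)\equiv-N_A$ and $c_2^{(q)}(G-w)\equiv-N_B$.*

*Proof.* By Lemmas 2.1 and 4.2, we must count the $t$ at which the four polynomials in (2.1) vanish. The kernel of $L(t)$ is the direct sum of the constants and $\ker L'$, where vectors of $\ker L'$ are extended by zero at $a_1$.

If $\dim\ker L'\ge2$, all four polynomials vanish. If $\ker L'$ is spanned by a single vector $y$, then $D$ is a nonzero multiple of $yy^{\mathsf T}$, so they vanish exactly when $y$ vanishes on $A$. Thus the common zeros form two disjoint classes: those where $L(t)$ is pinned by $A$, and those where $\ker L(t)$ contains a nonzero vector vanishing on $A$.

The number of lines in a nonzero vector space is congruent to 1. So the size of the second class is congruent to the number of pairs consisting of $t$ and a line in $\ker L(t)$ that vanishes on $A$. A fixed line imposes at most $n-1<m$ independent linear conditions on $t$, so this number is divisible by $q$. The statement for $w$ follows by symmetry. ∎

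It remains to prove that $N_A\equiv N_B$. If $R$ has two parallel edges, then $L(t)$ depends only on the sum of their weights, and both numbers are divisible by $q$. So assume that $R$ is simple.

Let $\mathcal S$ be the space of symmetric matrices $\Omega$ with $\Omega_{xy}=0$ whenever $x$ and $y$ are distinct and non-adjacent. For a vector $z$, put
$$N_A(z)=\#\{\Omega\in\mathcal S:\ \Omega z=0\text{ and }\Omega\text{ is pinned by }A\}.$$
The Laplacians are exactly the $\Omega\in\mathcal S$ with $\Omega\mathbf 1=0$, so $N_A(\mathbf 1)=N_A$.

### 4.2 Shearing at a vertex

**Lemma 4.5.** *If $z(u)=0$ for some vertex $u$ that is not in $B$, then $N_A(z)\equiv0$.*

*Proof.* We may assume that the $a_i$ are distinct, since otherwise no matrix is pinned by $A$. Consider the pairs $(\Omega,Y)$ in which $\Omega\in\mathcal S$, $\Omega z=0$, and $Y$ is an $n\times3$ matrix with $\Omega Y=0$ whose rows $a_1,a_2,a_3$ form the identity matrix. A given $\Omega$ admits exactly one $Y$ if it is pinned by $A$, and a multiple of $q$ of them otherwise. So it suffices to show that the number of pairs is divisible by $q$.

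If the row $Y_u$ is zero, the entry $\Omega_{uu}$ can be changed freely. Such pairs therefore come in groups of $q$.

Now consider the pairs with $Y_u\neq0$, and fix all entries of $\Omega$ outside the row and column $u$. Choose a nonzero vector $\xi$ such that

- $\xi$ vanishes at $u$ and on $A$;
- $(\Omega\xi)(x)=0$ for every $x\neq u$ that is not adjacent to $u$.

These conditions involve only the fixed entries. To see that $\xi$ exists, let $\varepsilon$ be 1 if $u$ is in $A$ and 0 otherwise. Since $u$ is not in $B$, it has $4-\varepsilon$ neighbours. The $n-1$ coordinates of $\xi$ other than $\xi(u)$ are thus subject to only
$$(3-\varepsilon)+\bigl(n-1-(4-\varepsilon)\bigr)=n-2$$
linear conditions.

Let $\delta_u$ be the unit vector at $u$, and put $g_\lambda=I+\lambda\,\xi\delta_u^{\mathsf T}$ for $\lambda\in\mathbb F_q$. Then $g_\lambda g_{\lambda'}=g_{\lambda+\lambda'}$ and $g_\lambda z=z$. Consider
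$$(\Omega,Y)\longmapsto\bigl(g_\lambda^{\mathsf T}\Omega g_\lambda,\ g_\lambda^{-1}Y\bigr)=\bigl(g_\lambda^{\mathsf T}\Omega g_\lambda,\ Y-\lambda\xi Y_u\bigr).$$
Only the row and column $u$ of $\Omega$ change. For $x\ne u$, the entry $\Omega_{xu}$ increases by $\lambda(\Omega\xi)(x)$, so the matrix stays in $\mathcal S$. The equations $\Omega z=0$ and $\Omega Y=0$ are preserved, as are the rows of $Y$ at $u$ and on $A$.

We thus have an action of the additive group $\mathbb F_q$ on the pairs under consideration. It is free because $\xi Y_u\ne0$, so these pairs also come in groups of $q$. ∎

### 4.3 Completing the general case

*Proof of Theorem 1.2.* Let $M$ be the number of $\Omega\in\mathcal S$ that are pinned by both $A$ and $B$. We count in two ways the pairs $(\Omega,z)$ in which $\Omega\in\mathcal S$ is pinned by $A$, $\Omega z=0$, and $z=1$ on $B$.

First fix $\Omega$, whose kernel has dimension 3. If $\Omega$ is also pinned by $B$, there is exactly one $z$. If not, some nonzero vector of the kernel vanishes on $B$, and the number of $z$ is a multiple of $q$. So the number of pairs is congruent to $M$.

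Next fix $z$. If $z$ has a zero entry, it contributes a multiple of $q$ by Lemma 4.5. If it has none, the rescaling $\Omega\mapsto\operatorname{diag}(z)\,\Omega\,\operatorname{diag}(z)$ shows that $N_A(z)=N_A(\mathbf 1)=N_A$. There are $(q-1)^{n-|B|}$ such $z$, where $|B|$ is the number of distinct entries of $B$.

Comparing the two counts, and then exchanging the roles of $A$ and $B$, we get
$$(-1)^{n-|B|}N_A\equiv M\equiv(-1)^{n-|A|}N_B .$$
If $|A|=|B|=3$, the signs agree. Otherwise $M=0$. In both cases $N_A\equiv N_B$, and Proposition 4.4 finishes the proof. ∎

## 5. Conclusion

### 5.1 Further directions

Panzer and Yeats show that for a $2k$-regular graph $G$, the number of partitions of $G-v$ into $k$ spanning trees is independent of $v$. It would be interesting to find a version of Lemma 3.1 that explains this for every $k$. They also prove that $c_2$ is invariant under twists at primes, and the count $M$ may offer a way to reach higher prime powers.

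### 5.2 Final thoughts

Both arguments use the 4-regularity of $G$ through the same fact: the six edges from $R$ to $v$ and $w$ record how far each vertex of $R$ falls short of degree four. In Section 3 this lets us read their positions from the degrees in a tree and a forest. In Section 4 it leaves exactly enough room for a shear.
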